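\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{subsection}
\newtheorem{them}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newenvironment{pf}{\medskip\noindent\underline{Proof}: }{\ $\blacksquare$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ff}{\mathfrak f}

\title{Multiplicity one in tempered $L$-packets of unitary groups,\\ without the local trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof, over $\mathbb R$ and over $p$-adic fields, of Beuzart-Plessis's theorem that a tempered Vogan packet of a Gan--Gross--Prasad pair of unitary groups has exactly one distinguished member. The local relative trace formula is replaced by one absolutely convergent identity on the space of $U(n)$-conjugacy classes in $U(n+1)$. After summing over pure inner forms, the two Langlands parameters separate, and stationary phase gives the result.
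\end{abstract}

\tableofcontents

\section*{Introduction}

Throughout, $F$ is $\mathbb R$ or a finite extension of $\mathbb Q_p$, and $E/F$ is a quadratic field extension. Consider hermitian spaces $W\subset V=W\oplus Z$, where $Z$ is the orthogonal sum of a line and $r\geq 0$ hyperbolic planes. Such an \emph{admissible pair} determines a subgroup $R\subset U(W)\times U(V)$ and a unitary character $\xi$ of $R$. For tempered representations $\sigma$ of $U(W)$ and $\tau$ of $U(V)$, put
$$m(\sigma,\tau)=\dim\Hom_R(\sigma\boxtimes\tau,\xi).$$
The relevant pure inner forms arise by keeping $Z$ fixed and letting $W$ run through the hermitian spaces of a given dimension. For tempered parameters $\varphi,\varphi'$ of dimensions $\dim W,\dim V$, put
$$\cM(\varphi,\varphi')=\sum_W\ \sum_{\sigma\in\Pi^W(\varphi)}\ \sum_{\tau\in\Pi^{W\oplus Z}(\varphi')}m(\sigma,\tau).$$

\begin{them}\label{T1}
We have $\cM(\varphi,\varphi')=1$. That is, exactly one member of the union of these packets has nonzero multiplicity, and that multiplicity is $1$.
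\end{them}

This was conjectured in \cite{GGP}. Beuzart-Plessis proved it in \cite{BP1} for $p$-adic $F$ and in \cite{BP2} in general, following Waldspurger \cite{W1}. His proof derives a formula for each $m(\sigma,\tau)$ from a local relative trace formula. Over $\mathbb R$, He \cite{He} (for discrete series) and Xue \cite{X1} obtained finer results by the theta correspondence. As far as we know, all proofs for $p$-adic fields pass through the multiplicity formula.

The proof below treats both kinds of field and every $r$. It uses no trace formula, weighted characters, elliptic representations or theta lifts. In exchange, it does not yield the multiplicity formula, and it does not identify the distinguished member.

Here is the idea. Let $V=W\oplus Ez$ with $(z,z)=1$, and put $H=U(W)$, $G=U(V)$. A generic $g\in G$ has a natural compression $h\in H$. It is determined up to $H$-conjugacy by the characteristic polynomials of $g$ and $h$, and \emph{every generic pair of polynomials occurs, for exactly one $W$}. Let $\dot G$ be the set of these conjugacy classes and $S$ the unit sphere of $V$. The function
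$$\zeta=\Nm_{E/F}\bigl(2\det(1+h)/\det(1+g)\bigr)$$
depends only on $v=g^{-1}z\in S$. Let $m_2(\sigma,\tau)$ be the multiplicity of $\bar\sigma$ as a direct summand of the unitary representation $\tau|_H$.

\begin{them}\label{T2}
Let $\sigma$ be a discrete series of $H$ and $\tau$ an irreducible tempered representation of $G$. There is a smooth function $\phi$ on $S\smallsetminus\{(v,z)=-1\}$, with $\phi(z)=m_2(\sigma,\tau)$, such that for all $w\in C_c^\infty(F^\times)$
$$\int_{\dot G}\theta_\tau(g)\,\theta_\sigma(h)\,w(\zeta)\,d\dot g=\int_S\phi(v)\,w(\zeta)\,dv .$$
Both integrals converge absolutely.
\end{them}

We let $w$ oscillate rapidly. Stationary phase shows that the right side is asymptotic to $m_2(\sigma,\tau)$ times a Weil index, which varies with $W$ exactly as the Kottwitz sign does. So we multiply by that sign and sum over the packets. The left side becomes an integral over \emph{all} pairs of polynomials, and Mellin inversion splits it into a factor for $\varphi$ and a factor for $\varphi'$. To leading order, neither factor depends on its parameter. Hence the sum of the multiplicities is a constant, which parabolic induction shows to be $1$.

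Several ingredients are borrowed. The compression is the Hua projection of \cite{Ne}. The description of orbits by two polynomials is familiar from Jacquet--Rallis \cite{JR} and from the Lie algebra computations of \cite{W1,BP2}. Characters of $\det(1+g)$ are the kernels of the doubling method, and Section \ref{S5} is in the spirit of the stability theorem of Rallis--Soudry \cite{RS}. Truncating orbital integrals is an idea of Arthur \cite{A} and Waldspurger \cite{W1}. The results of Section \ref{S2} are known in substance, and we prove them so as not to depend on \cite{BP2}. The arguments there adapt those of \cite[\S15]{GGP}, \cite{MW2,JSZ,X2}, \cite[\S6]{SV} and \cite[Chapter 7]{BP2}. What we believe to be new is Theorem \ref{T2} and the way it is used.

Section \ref{S1} lists the results we quote, and Section \ref{S2} treats parabolic induction. Section \ref{S3} describes $\dot G$, and Section \ref{S4} proves Theorem \ref{T2}. Section \ref{S5} estimates two oscillatory integrals, and Section \ref{S6} proves Theorem \ref{T1}.

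\section{Preliminaries}\label{S1}

This section fixes notation and states the external results used later.

\subsection{Notation and GGP triples}

Groups are identified with their $F$-points. We write $\Nm$ for the norm of $E/F$, $|x|_E=|\Nm x|$, $\eta$ for the quadratic character of $E/F$, and $\psi$ for a nontrivial character of $F$. Hermitian forms are linear in the first variable, and $y^*=(\cdot,y)$. Linear forms on a representation are taken on smooth vectors. Over $\mathbb R$ they are continuous, and tensor products are completed. Normalized induction from $GL_k(E)\times U(V_0)$ is written $\rho\rtimes\tau_0$.

We put $\delta_P(x)=|\det\Ad(x)_{|\mathfrak p}|$ and $\varsigma(g)=1+\log\|g\|$. As usual, $\Xi$ is Harish-Chandra's function, $\cC(\cdot)$ his Schwartz space, $D$ the absolute value of the Weyl discriminant, and $K$ a good maximal compact subgroup. The constant $C$ may change from line to line.

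Choose a basis $(z_i)_{|i|\leq r}$ of $Z$ with $(z_i,z_j)=\nu_0\delta_{i,-j}$. Let $N_Z\subset U(V)$ be the unipotent radical of the stabilizer of the flag $\langle z_r\rangle\subset\dots\subset\langle z_r,\dots,z_1\rangle$. Then $R=U(W)\ltimes N_Z$, with $U(W)$ embedded diagonally. The character $\xi$ is trivial on $U(W)$, and on $N_Z$ it is $\xi(x)=\psi\bigl(\tr_{E/F}\sum_{i=0}^{r-1}(xz_i,z_{-i-1})\bigr)$. Rescaling all the forms shows that $\cM$ does not depend on $\nu_0$.

In Sections \ref{S2}--\ref{S5} we always have $V=W\oplus Ez$, $(z,z)=1$, $n=\dim W$, $H=U(W)$ and $G=U(V)$.

\subsection{The local Langlands correspondence}

We use the following properties of tempered packets. See \cite{Sh,Kos,Vo} for $F=\mathbb R$ and \cite{Mok,KMSW} otherwise.

\begin{description}
\item[(TRANS)] There is a function $\Theta_\varphi$ of the characteristic polynomial such that $\sum_{\pi\in\Pi^V(\varphi)}\theta_\pi=\varepsilon(V)\Theta_\varphi$ for every $V$. The Kottwitz sign $\varepsilon(V)$ is $1$ in odd dimension, and $\eta(\det V/\det V_{\rm split})$ in even dimension.
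\item[(WHITT)] For each Whittaker datum of the quasi-split group, its packet has exactly one generic member.
\item[(IND)] Let $\rho$ be an irreducible tempered representation of $GL_k(E)$, and let $\rho\rtimes\varphi_0$ be the parameter induced from $\rho$ and $\varphi_0$. If $V$ is the sum of $V_0$ and $k$ hyperbolic planes, the sum of the members of $\Pi^V(\rho\rtimes\varphi_0)$ is $\bigoplus_{\tau_0\in\Pi^{V_0}(\varphi_0)}\rho\rtimes\tau_0$. Otherwise this packet is empty. Parameters not of this form with $k\geq1$ are called \emph{discrete}. They exist in every dimension, and their packets consist of discrete series.
\end{description}

\subsection{Harmonic analysis}

Below, $\pi$ is an irreducible tempered representation of a reductive group.

\begin{description}
\item[(F1)] \cite{Va,HC1,W2,Su}. For $g\in KaK$ with $a$ dominant, let $\Delta(g)=\delta_{P_{\min}}(a)\geq1$. Then $\Delta^{-1/2}\ll\Xi\ll\Delta^{-1/2}\varsigma^C$ and $\int_K\Xi(gkg')dk=\Xi(g)\Xi(g')$, and $\Xi^2\varsigma^{-C}$ is integrable. Functions that are $\ll\Xi\varsigma^{-M}$ for all $M$ are stable under convolution. Coefficients of $\pi$ are bounded by $\nu(e)\nu(e')\Xi$ for a continuous seminorm $\nu$. The Schwartz space acts continuously on tempered representations. It contains the coefficients of discrete series (for compact center) and the wave packets.
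\item[(F2)] \cite{Va,Cl}, \cite[\S4]{A}. Let $t$ be regular in a maximal torus $T$, and put $l(t)=\varsigma(t)+\log(2+D(t)^{-1})$. Then $\theta_\pi(t)\ll D(t)^{-1/2}\varsigma(t)^C$,
$$\int_{G/T}(\Xi\varsigma^{-C})(xtx^{-1})dx\ll D(t)^{-1/2}l(t)^C,\qquad \inf_{t'\in T}\varsigma(xt')\ll\varsigma(xtx^{-1})+l(t).$$
\item[(F3)] \cite{HC2,Ca,Va}. Let $F$ be $p$-adic and $t_0$ semisimple. For small $X$, $\theta_\pi(t_0e^X)$ is a combination of Fourier transforms $\hat\mu_{\mathcal O}(X)$ of nilpotent orbital integrals of the centralizer of $t_0$. Each $D^{1/2}\hat\mu_{\mathcal O}$ is locally bounded and homogeneous of degree $\geq0$ under squares. Also, $\theta_\pi(t)$ is the value at $t$ of the character of the Jacquet module along the unipotent radical contracted by $t$. If $F=\mathbb R$, then $D^{1/2}\theta_\pi$ is an exponential polynomial, in logarithmic coordinates, on each component of the complement in $T$ of the kernels of the real and imaginary roots.
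\item[(F4)] \cite{Ro,MW1,BV,Mat}. On a quasi-split group, $\lim_{s\to0}(D^{1/2}\theta_\pi)(e^{s^2X})=\sum_{\mathfrak w}j_{\mathfrak w}(X)$. The sum is over the Whittaker data for which $\pi$ is generic, and $j_{\mathfrak w}$ does not depend on $\pi$.
\item[(F5)] \cite{AGRS,SZ}. If $r=0$ and $\sigma,\tau$ are irreducible, then $m(\sigma,\tau)\leq1$.
\item[(F6)] \cite{GK,Sha,Ke}. An irreducible tempered representation of $GL_k(E)$ has a unique Whittaker functional up to scalars. Its Kirillov model contains all smooth Whittaker-equivariant functions on the mirabolic subgroup with compact support modulo the maximal unipotent subgroup.
\item[(F7)] (Bruhat; see \cite{KV} for Fr\'echet fibres.) An equivariant vector-valued distribution on a single orbit is given by integrating a linear form on the fibre, equivariant under the stabilizer up to modulus characters. A nonzero one supported on a closed orbit gives a nonzero such form on $\mathrm{Sym}^q(\text{conormal space})\otimes\text{fibre}$, for some $q\geq 0$. Here $q=0$ if $F$ is $p$-adic.
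\item[(F8)] (Polar decomposition: \cite[Proposition 11.0.1]{BP1}, \cite[Theorem 5.13 and \S6]{KKSS}.) The group $H\times G$ is a finite union of sets $HA\Omega$, with $H$ diagonal and $\Omega$ compact. For each $A$ there is a parabolic subgroup $\bar P$ with $H\bar P$ open and $\{\Ad(a^{-1})_{|\bar{\mathfrak p}}:a\in A\}$ bounded.
\end{description}

Comparing roots gives $\Delta^G(h)\gg\Delta^H(h)\|h\|^\epsilon$ on $H$ for some $\epsilon>0$. Hence, by (F1),
\begin{equation}\label{st}
\int_H\Xi^H(h)\,\Xi^G(h)\,\varsigma(h)^Mdh<\infty\quad\text{for all }M.
\end{equation}

\section{Multiplicities and parabolic induction}\label{S2}

We show how $m$ behaves under induction and compare it with $m_2$. Both results rest on one estimate.

\subsection{An estimate}

\begin{lem}\label{est}
Let $\pi$ be a tempered representation of a reductive group. Let $R$ and $\bar P$ be algebraic subgroups whose Lie algebras span the whole Lie algebra. Let $\beta$ be a linear form on $\pi$ transforming under $R$ by a unitary character. If $\Ad(a^{-1})_{|\bar{\mathfrak p}}$ is bounded for $a\in A$, then $|\beta(\pi(a)e)|\leq\nu(e)\Xi(a)$ on $A$, for a continuous seminorm $\nu$.
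\end{lem}

\begin{pf}
Let $F$ be $p$-adic. One neighborhood of $1$ in $\bar P$ fixes every $\pi(a)e$, and one in $R$ fixes $\beta$. Their product contains a compact open subgroup. We may average $\beta$ over it and apply (F1).

Let $F=\mathbb R$, and put $B_{a,e}(x)=\beta(\pi(xa)e)$ for $x$ near $1$. For a test function $\phi$, (F1) gives $\int\phi B_{a,e}\ll\|\phi\|_{C^k}\nu(e)\Xi(a)$ with a fixed $k$. Near $1$, the left derivatives along $\mathfrak r$ and the right derivatives along $\bar{\mathfrak p}$ span the tangent space. The former multiply $B_{a,e}$ by scalars. The latter replace $e$ by vectors in a bounded set. So every derivative of $B_{a,e}$ is $O(\Xi(a))$ in a fixed negative Sobolev space, and Sobolev's lemma bounds $B_{a,e}(1)$.
\end{pf}

\subsection{Reciprocity}

Suppose that $V$ is the sum of $V_0$ and $k\geq1$ hyperbolic planes. By Witt's theorem, $(V_0,W)$ is an admissible pair with $r=k-1$.

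\begin{prop}\label{rec}
Let $\sigma,\rho,\tau_0$ be irreducible tempered representations of $H$, $GL_k(E)$, $U(V_0)$. Then $m(\sigma,\rho\rtimes\tau_0)=m(\tau_0,\sigma)$.
\end{prop}

\begin{pf}
We induce from the stabilizer $\cQ$ of an isotropic space $X$ of dimension $k$. Then $\delta_\cQ=|\det|_E^{n+1-k}$ on $GL(X)$. There are at most two $H$-orbits on $\cQ\backslash G$: the open one, where $X\not\subset W$, and the closed one, where $X\subset W$. For an isotropic $X_i\subset W$ of dimension $i$ and $t\in F^\times$, let $a_i(t)\in H$ act by $t$ on $X_i$, by $t^{-1}$ on a dual isotropic space, and trivially on the orthogonal complement of both.

\emph{Step 1: no invariant form is supported on the closed orbit.} Take $X=X_k\subset W$. By (F7), such a form gives a nonzero form on $\mathrm{Sym}^q(\text{conormal})\otimes\rho\delta_\cQ^{1/2}\otimes\tau_0\otimes\sigma$ that transforms by $\delta_{H\cap\cQ}$. The normal space is $\Hom(X,V/W)$. So the unipotent radical of $H\cap\cQ$ acts trivially on the first three factors, and $a_k(t)$ acts on them by a scalar. We obtain a form $\beta\neq0$ on $\sigma$, invariant under this radical, with
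$$|\beta(\sigma(a_k(t))e)|=|t|^{-q}\,|t|_E^{k(n-k)-k(n+1-k)/2}\,|\beta(e)| .$$
As $t\to0$, Lemma \ref{est} bounds the left side by $|t|_E^{k(n-k)/2}$ times a power of $\log|t|^{-1}$. This exponent is larger by $k/2$, a contradiction.

\emph{Step 2: the inequality $\leq$.} Write $W=X'\oplus W_1\oplus X'^*$, with $X'=\langle x_1,\dots,x_{k-1}\rangle$ isotropic, $W_1=V_0\oplus Ew$ and $(w,w)=-1$. Put $x_k=z+w$, $X_i=\langle x_1,\dots,x_i\rangle$ and $X=X_k$. Let $P_j\subset GL_j(E)$ be the mirabolic subgroup and $U_j$ its unipotent radical. The image of $H\cap\cQ$ in $GL(X)$ is $P_k$. Let $R_j$ be the preimage of $P_jU_{j+1}\cdots U_k$. Then $R_k=H\cap\cQ$, and $R_1$ is the group $R$ of the pair $(V_0,W)$. Its character $\xi$ comes from a generic character of $U_2\cdots U_k$, also written $\xi$.

Let $\mathcal B_j$ be the space of forms on $\rho\delta_\cQ^{1/2}\otimes\tau_0\otimes\sigma$ that transform by $\delta_{R_j}$ under $R_j$, and by $\xi^{-1}$ under $U_{j+1}\cdots U_k$ acting on $\rho$ alone. By Step 1 and (F7), the $H$-invariant forms on $\sigma\otimes(\rho\rtimes\tau_0)$ embed in $\mathcal B_k$. By (F6), $\mathcal B_1\simeq\Hom_R(\tau_0\boxtimes\sigma,\xi)$. It remains to embed $\mathcal B_j$ in $\mathcal B_{j-1}$ for $j\geq2$.

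For $\beta\in\mathcal B_j$, the rule $\hat\phi\mapsto\beta\circ\rho(\phi)$, with $\phi$ a Schwartz function on $U_j$, defines an $R_j$-equivariant distribution on the dual group of $U_j$. The orbits are $\{0\}$ and $R_{j-1}\backslash R_j$. Restriction to the second orbit gives an element of $\mathcal B_{j-1}$.

Suppose this element vanishes and $\beta\neq0$. The distribution is then supported at $0$. So there is a monomial $Y$ in $\mathfrak u_j$, of some degree $q\geq0$, such that $\beta'=\beta\circ\rho(Y)$ is nonzero and invariant under $U_j$ acting on $\rho$. (In the $p$-adic case $Y=1$.) Put $i=j-1$, and let $U\subset R_j$ be the unipotent radical of the stabilizer of $X_i$ in $H$. Its image in $GL(X)$ is the abelian unipotent radical of the stabilizer of $X_i$. This image is generated by $U_j$ and a subgroup of $U_{j+1}\cdots U_k$ on which $\xi$ is trivial. Thus $\beta'$ is invariant under $U$ acting on $\rho$ and on $\sigma$ separately.

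Now apply $a_i(t)$ to both $\rho$ and $\sigma$, and let $t\to0$. Equivariance multiplies $|\beta'|$ by $|t|^{-q}|t|_E^{i(n-i)-i(n+1-k)/2}$. Lemma \ref{est} for $\rho\boxtimes\sigma$ gives the bound $|t|_E^{i(k-i)/2+i(n-i)/2}$, up to logarithms. This exponent is larger by $i/2$, again a contradiction.

\emph{Step 3: the inequality $\geq$.} Let $\lambda$ be the $\xi^{-1}$-Whittaker functional of $\rho$. For $\beta\in\Hom_R(\tau_0\boxtimes\sigma,\xi)$ and a section $u$ of $\rho\rtimes\tau_0$, put
$$\ell(e\otimes u)=\int_{R\backslash H}(\lambda\otimes\beta)\bigl(u(h)\otimes\sigma(h)e\bigr)dh .$$
By (F6), sections supported in the open orbit give a dense set of compactly supported functions $\lambda\circ u$ on $R\backslash H$. So $\beta\mapsto\ell$ is injective, provided the integral converges.

If $W_1$ is isotropic, write $w=y+y'$ with $y,y'\in W_1$ isotropic. Let $a(s)$ act by $s$ on $y$, by $s^{-1}$ on $y'$, and trivially on their orthogonal complement. The sphere $U(V_0)\backslash U(W_1)$ is covered by the sets $a(s)\Omega$, with $s\in F^\times$, $|s|\leq1$ and $\Omega$ compact. They have volume $\ll|s|_E^{-(n+1-2k)}$. Since $a(s)^{-1}x_k=s^{-1}(y+sz+s^2y')$, we can write $a(s)=q_sk_s$ with $k_s$ bounded and $q_s\in\cQ$. Here $q_s$ fixes $X'$, multiplies $x_k$ by $s$, and has bounded image in $U(V_0)$. If $W_1$ is anisotropic, take $s=1$.

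By the Iwasawa decomposition, we must therefore estimate the integrand at $\mathrm{diag}(t_1,\dots,t_{k-1})a(t_k)$ with $|t_k|\leq1$. The Jacobian is $\ll\prod|t_i|_E^{-(n+1-2i)}$. Suppose first that $|t_1|\leq\dots\leq|t_k|$. Up to logarithms, Lemma \ref{est} bounds the contribution of $\lambda$ and $\delta_\cQ^{1/2}$ by $\prod|t_i|_E^{(n+2-2i)/2}$, and that of $\beta$ by $\prod|t_i|_E^{(n+1-2i)/2}$. For $\beta$, take $\bar P$ to be $U(V_0)$ times the parabolic subgroup of $H$ opposite to the stabilizer of $X_1\subset\dots\subset X'\subset X'+Ey$, omitting the last term if $W_1$ is anisotropic.

Outside this cone, put $J(t)=\prod_{i<k}\max(1,|t_i/t_{i+1}|)$. Over $\mathbb R$, moderate growth costs a fixed power of $J(t)$, while equivariance of $\lambda$ under the simple root groups gains any power. In the $p$-adic case, that equivariance forces $J(t)$ to be bounded. Altogether, the integrand times the Jacobian is $\ll|t_1\cdots t_k|_E^{1/2}\varsigma(t)^CJ(t)^{-M}$ for every $M$. This is integrable on $|t_k|\leq1$.
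\end{pf}

\subsection{Discrete multiplicities}\label{dm}

Let $\sigma$ be a discrete series of $H$, with formal degree $d(\sigma)$. Fix a $K$-finite unit vector $e$, and put
$$f(h)=d(\sigma)(\sigma(h)e,e).$$
For tempered $\tau$, the unitary representation $\tau|_H$ is tempered, and $\tau(f)$ is an orthogonal projection of rank $m_2(\sigma,\tau)$. Taking adjoints of embeddings $\bar\sigma\to\tau$ gives $m_2\leq m$.

\begin{prop}\label{disc}
Let $\tau_\lambda=\rho_1|\det|^{\lambda_1}\times\dots\times\rho_q|\det|^{\lambda_q}\rtimes\tau_0$, where the $\rho_i$ and $\tau_0$ are discrete series, $q\geq0$ and $\lambda\in i\mathbb R^q$. Then $m_2(\sigma,\tau_\lambda)=m(\sigma,\tau_\lambda)$ for $\lambda$ in a dense open set.
\end{prop}

\begin{pf}
By Proposition \ref{rec}, $m(\sigma,\tau_\lambda)$ does not depend on $\lambda$. It is at most $1$ by (F5), since $\tau_\lambda$ is generically irreducible. We may assume it is $1$. The condition $\tau_\lambda(f)\neq0$ is open by \eqref{st}. We show that it holds arbitrarily near any $\lambda_0$ in general position.

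Let $\ell\ne0$ be an invariant form on $\pi=\sigma\boxtimes\tau_{\lambda_0}$. Choose a $K$-finite $u$ such that $B(g)=\ell(\pi(g)(e\otimes u))$ is nonzero at $1$. We claim that $\int|\phi B|$ is a continuous seminorm in $\phi\in\cC(H\times G)$.

By (F8), choose a measurable section $x\mapsto g_x$ of $H\backslash(H\times G)$ with values in the sets $A\Omega$. Lemma \ref{est} gives $B(g_x)\ll\Xi(g_x)$. A neighborhood of $1$ in $K$ lies in the product of small neighborhoods of $1$ in $H$ and $\bar P$. So for $a\in A$, (F1) and \eqref{st} give
$$\int_H\Xi(ha)\varsigma(h)^Mdh\ll\int_H\int_K\Xi(hka)\varsigma(h)^Mdk\,dh\ll\Xi(a).$$
As $\varsigma(a)\ll\varsigma(h)\varsigma(ha)$, we get $\int_H(\Xi\varsigma^{-M})(hg_x)dh\ll(\Xi\varsigma^{-M})(g_x)$. Finally, $\int(\Xi^2\varsigma^{-M})(g_x)dx\ll\int_{H\times G}\Xi^2\varsigma^{-M}$, which is finite for large $M$. This proves the claim. By density, $\ell(\pi(\phi)(e\otimes u))=\int\phi B$ for all Schwartz $\phi$.

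Take $\phi=\bar f\otimes f'$, where $f'(g)=\int\alpha(\lambda)(u,\tau_\lambda(g)u)d\lambda$ is a wave packet with $\alpha$ supported near $\lambda_0$ and $\alpha(\lambda_0)\neq0$. By Harish-Chandra's Plancherel theorem, $\pi(\phi)(e\otimes u)$ is a nonzero multiple of $e\otimes u$. Since $B$ is left $H$-invariant, the left $H$-average of $\phi$ is not identically zero. Its value at $(1,g)$ is
$$\int\alpha(\lambda)(\tau_\lambda(f)u,\tau_\lambda(g)u)d\lambda .$$
Hence $\tau_\lambda(f)\neq0$ for some $\lambda$ in the support of $\alpha$.
\end{pf}

\section{The space of $H$-conjugacy classes in $G$}\label{S3}

This section is linear algebra. We fix invariant algebraic volume forms on $H$ and $G$ for one $W$, and transport them to every other $W$ by an isometry over $\bar F$. They remain $F$-rational, and they define our measures on $H$, $G$ and $S=H\backslash G$.

\subsection{Coordinates}

Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ relative to $V=W\oplus Ez$. When $d\neq-1$, put
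$$h=a-\frac{bc}{1+d},\qquad v=g^{-1}z=v_W+\bar dz,\qquad \zeta=\frac{4}{\Nm(1+d)} .$$
We have $hx=x'$ if and only if $g(x+\mu z)=x'-\mu z$ for some $\mu\in E$. So $h\in H$, and $g\mapsto h$ commutes with left and right translation by $H$. Hence
$$g=h\,g_v,\qquad g_z=1,\qquad g_{xv}=xg_vx^{-1}\ \ (x\in H),\qquad dg=dh\,dv,$$
where $g_v$ depends only on $v$. Also $\det(1+g)=(1+d)\det(1+h)$.

The Cayley transform $X=1-2(1+g)^{-1}\in\mathfrak u(V)$ has the form $\left(\begin{smallmatrix}A&y\\-y^*&c_0\end{smallmatrix}\right)$. By the Schur complement formula, $A=1-2(1+h)^{-1}$. Let $P$ and $Q$ be the characteristic polynomials of $X$ and $A$. Then
\begin{equation}\label{PQ}
\frac{P(x)}{Q(x)}=x-c_0+y^*(x-A)^{-1}y,\qquad \zeta=\frac{\Nm P(1)}{\Nm Q(1)},\qquad v_W=-(1+\bar d)(1+A)^{-1}y .
\end{equation}

Let $\mathfrak c_N$ be the affine $F$-space of monic $P\in E[x]$ of degree $N$ with $\bar P(-x)=(-1)^NP(x)$. We view $\Theta_\varphi$ as a function on $\mathfrak c_N$ through the Cayley transform. Let $\cU\subset\mathfrak c_{n+1}\times\mathfrak c_n$ be the set where $\Res(P,Q)$, $\disc P$, $\disc Q$, $P(1)$ and $Q(1)$ are all nonzero. Let $\dot G$ be the set of $H$-conjugacy classes in $G$ lying over $\cU$. Their union has full measure in $G$.

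\subsection{The sum over pure inner forms}

\begin{lem}\label{orb}
The classes in $\dot G$ have trivial stabilizers, and $g\mapsto(P,Q)$ is a bijection $\bigsqcup_W\dot G\to\cU$. The quotient measure is $d\dot g=C_n|P(1)|_E^{-n-1}dP\,dQ$, with $C_n$ independent of $W$.
\end{lem}

\begin{pf}
Expand $P/Q=x-c_0+\sum_{j\geq0}\mu_jx^{-j-1}$, so that $\mu_j=(A^jy,y)$. Up to sign, $\Res(P,Q)$ equals $\det(\mu_{i+j})_{0\leq i,j<n}$, the Gram determinant of $y,\dots,A^{n-1}y$. If it is nonzero, these vectors form a basis. Then $(P,Q)$ determines $(W,A,y,c_0)$ up to a unique isomorphism. Conversely, for coprime $P$ and $Q$, take $W=E[x]/(Q)$, $A=x$, $y=1$ and $(x^i,x^j)=(-1)^j\mu_{i+j}$. This form is hermitian and nondegenerate.

The same argument over $\bar F$ shows that $\mathfrak u(V)$ is an $H$-torsor over $\{\Res\neq0\}$. The quotient of $dX$ by the volume form of $H$ is a nowhere vanishing form there, the same for all $W$. As $\Res$ is irreducible, this form is a constant times $\Res^j\,dP\,dQ$. Both $dX$ and $dP\,dQ$ are homogeneous of degree $(n+1)^2$, so $j=0$. Finally, $dg$ is proportional to $|P(1)|_E^{-n-1}dX$.
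\end{pf}

Let $L\geq1$ be one plus the logarithm of the largest absolute value among $1$, the coefficients of $P$ and $Q$, and the inverses of the five quantities defining $\cU$.

\begin{lem}\label{fin}
For every $M$, $\displaystyle\int_{\dot G}D(g)^{-1/2}D(h)^{-1/2}|\zeta|^{n/2+1/4}L^M\,d\dot g<\infty$.
\end{lem}

\begin{pf}
In dimension $N$, $D(g)$ is proportional to $|\disc P|\,|P(1)|_E^{1-N}$. Moreover, $|\disc P|^{-1/2}dP$ is a finite sum of images of Lebesgue measures on Cartan subalgebras. So we must integrate $|P(1)Q(1)|_E^{-3/4}L^M$ over a product of two Cartan subalgebras.

Such a product is a product of local fields. On each factor the density is $|1-\alpha x^2|^{-3/4}$ with $\alpha\neq0$. Relative to a smooth measure on the projective line, this density lies in $L^{1+\epsilon}$. The logarithm of a nonzero rational function on a product of projective lines lies in every $L^q$, $q<\infty$. H\"older's inequality concludes.
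\end{pf}

\section{Proof of Theorem \ref{T2}}\label{S4}

We compute the trace of an operator of rank at most one in two ways. Fix $\kappa\in C_c^\infty(W)$ with $0\leq\kappa\leq1$ and $\kappa=1$ near $0$. Fix $\varpi\in F^\times$ with $|\varpi|<1$, and put $\kappa_j(v)=\kappa(\varpi^jv_W)$ for $j\geq1$.

\subsection{Truncated orbital integrals}

Let $f$ be a function on $H$ with $f\ll\Xi\varsigma^{-M}$ for all $M$. For $g\in\dot G$, put
$$I_j(g)=\int_Hf(xhx^{-1})\,\kappa_j(xv)\,dx,\qquad \nabla I_j=I_{j+1}-I_j .$$

\begin{lem}\label{trunc}
(i) $I_j\ll j^nD(h)^{-1/2}L^C$. Here one sufficiently large $M$ is enough, and the implied constant is proportional to $\sup|f|\Xi^{-1}\varsigma^M$.

(ii) For every $M'$ there is a $C$ such that $\nabla^{n+1}I_j\ll j^{-M'}D(h)^{-1/2}L^C$.
\end{lem}

\begin{pf}
We may assume that $h$ lies in one of finitely many maximal tori $T$. Its split part is $A_T=(F^\times)^l$ with $l\leq n$. We have $W=W_0\oplus\bigoplus_{i=1}^l(W_i\oplus W_{-i})$, where $a\in A_T$ acts on $W_{\pm i}$ by $a_i^{\pm1}$ and trivially on $W_0$. Let $v_i$ be the components of $v_W$.

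At an eigenvalue $x$ of $A$, the product of the eigencoordinates of $y$ and $y^*$ is $P(x)/Q'(x)$, by \eqref{PQ}. Together with the last formula of \eqref{PQ}, this gives
$$|v_0|\leq e^{CL},\qquad e^{-CL}\leq|v_i||v_{-i}|\leq e^{CL}\quad(1\leq i\leq l).$$
Write
$$I_j=\int_{H/A_T}f(xhx^{-1})\Omega_j(x)dx,\qquad \Omega_j(x)=\int_{A_T}\kappa(\varpi^jxav_W)da,$$
and put $B=\varsigma(x)+L$. Each $\log|a_i|$ is confined to an interval of length $\ll j+B$. Hence $\Omega_j\ll(j+B)^l$.

Let $S_i$ be the operator on functions on $W$ that scales the $i$-th component of the argument by $\varpi$, and put $\mathbf S=\prod_{|i|\leq l}S_i$. Then $\nabla^{n+1}\Omega_j$ is the integral of $(\mathbf S-1)^{n+1}(\kappa\circ x)$ over $\varpi^jA_Tv_W$. Integration over $A_T$ does not distinguish $S_i$ from $S_{-i}$. Modulo the relations $S_i=S_{-i}$, the polynomial $(\mathbf S-1)^{n+1}$ lies in the ideal generated by $S_0-1$ and the products $(S_i-1)(S_{-i}-1)$.

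Apply these generators to $\kappa\circ x$. The resulting functions of $u\in W$ are $\ll e^{C\varsigma(x)}|u_0|$ and $\ll e^{C\varsigma(x)}|u_i||u_{-i}|$ respectively, by the mean value theorem or by local constancy. On $\varpi^jA_Tv_W$ both are $\ll e^{CB}|\varpi|^j$. Therefore
$$\nabla^{n+1}\Omega_j\ll(j+B)^l\min\bigl(1,e^{CB}|\varpi|^j\bigr)\ll j^{-M'}B^{M'+2l}.$$
By (F2), we can choose $x$ in its coset so that $B\ll\varsigma(xhx^{-1})+L$. The bound for orbital integrals in (F2) then gives (i) and (ii).
\end{pf}

\begin{lem}\label{maj}
For large $M$, the function $\phi^\sharp(v)=\int_H\Xi^H(h)\varsigma(h)^{-M}\,\Xi^G(hg_v)\,dh$ is integrable on any part of $S$ where $\zeta$ stays in a compact subset of $F^\times$.
\end{lem}

\begin{pf}
The discriminant is a coefficient of the characteristic polynomial of $\Ad(g)-1$. So $D(g)\ll\max_k\|\wedge^k\Ad(g)\|\asymp\Delta(g)$. The function $x^{1/2}\log(2+x)^{-M'}$ is increasing up to a bounded factor, and $\log(2+\Delta)\asymp\varsigma$. Hence (F1) gives, for every $M'$,
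$$\Xi^G(g)\ll D(g)^{-1/2}L^{M'}\varsigma(g)^{C-M'} .$$
On the shell $|v_W|\asymp|\varpi|^{-j}$ we have $\varsigma(g)\gg j$. By Lemmas \ref{trunc}(i) and \ref{fin}, this shell contributes $\ll j^{n+C-M'}$. For large $M'$ this is summable.
\end{pf}

\subsection{The two sides}\label{two}

Let $f$ now be the coefficient of \S\ref{dm}. By (F5), the projection $\tau(f)$ has rank $m_2(\sigma,\tau)\leq1$. Choose a smooth vector $u$ with $\|\tau(f)u\|^2=m_2(\sigma,\tau)$, and put
$$u'=\tau(f)u,\qquad\phi(v)=(\tau(g_v)u,u').$$
Then $\phi$ is smooth, $\phi(z)=m_2(\sigma,\tau)$ and $\phi\ll\phi^\sharp$. The left side of Theorem \ref{T2} converges absolutely by (F2) and Lemma \ref{fin}. The right side does so by Lemma \ref{maj}.

Put $T_j=\int_S\kappa_j(v)w(\zeta)\tau(g_v)dv$. We claim that
\begin{equation}\label{trace}
\int_{\dot G}\theta_\tau(g)\,I_j(g)\,w(\zeta)\,d\dot g=\tr\bigl(\tau(f)T_j\bigr)=(T_ju',u').
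\end{equation}
The left side equals $\int_G\theta_\tau(g)f(h)\kappa_j(v)w(\zeta)dg$. So with a test function in place of $f$, the first equality is the definition of $\theta_\tau$.

To pass to our $f$, write $f=f*f_0$ with $f_0\in C_c^\infty(H)$. Approximate $f$ by $f_i*f_0$, where $f_i\in C_c^\infty(H)$ tends to $f$ in $\cC(H)$. The left sides converge by Lemmas \ref{trunc}(i) and \ref{fin}. The traces converge because $\tau(f_0)T_j$ is of trace class and $\tau(f_i)\to\tau(f)$ in norm. This proves \eqref{trace}. Now let $j\to\infty$.

\emph{The right side.} Expand both occurrences of $u'$ and substitute $v\mapsto h_1v$. This gives
$$(T_ju',u')=\int_{H\times H}\int_Sf(h_1)\overline{f(h_2)}\,\bigl(\tau(h_2^{-1}h_1g_v)u,u\bigr)\,\kappa_j(h_1v)\,w(\zeta)\,dv\,dh_1dh_2 .$$
By (F1) and Lemma \ref{maj}, dominated convergence applies. Since $\tau(f)^*\tau(f)=\tau(f)$, the limit is $\int_S\phi(v)w(\zeta)dv$.

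\emph{The left side.} Let $\mathcal L$ be the $L^1$-space of the measure $D(g)^{-1/2}L^C|\zeta|^{n/2+1/4}d\dot g$, with $C$ large. By (F2), integration against $\theta_\tau w(\zeta)$ is continuous on $\mathcal L$. By Lemmas \ref{trunc} and \ref{fin}, $I_j\in\mathcal L$ and $\|\nabla^{n+1}I_j\|\ll j^{-M'}$ for all $M'$. Summing $n+1$ times gives
$$I_j=\mathbf p(j)+o(1)\quad\text{in }\mathcal L,$$
for a polynomial $\mathbf p$ with coefficients in $\mathcal L$.

To identify $\mathbf p$, pair $I_j$ with a test function $\phi_1(h)\phi_2(v)$ supported over $\cU$. The result is
$$\int_Hd(\sigma)\bigl(\sigma(\phi_1)\sigma(x^{-1})e,\sigma(x^{-1})e\bigr)\Bigl(\int_S\phi_2(v)\kappa_j(xv)dv\Bigr)dx .$$
The operator $\sigma(\phi_1)$ is of trace class. So by Schur orthogonality the first factor is integrable in $x$, with integral $\tr\sigma(\phi_1)$. The second factor is bounded and tends to $\int\phi_2$. Thus $I_j\to\theta_\sigma(h)$ as distributions. Hence $\mathbf p$ is constant and equal to $\theta_\sigma(h)$. Passing to the limit in \eqref{trace} proves Theorem \ref{T2}. $\blacksquare$

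\section{Two oscillatory integrals}\label{S5}

We now find the asymptotics of the two sides of Theorem \ref{T2}. Fix a small neighborhood $\mathcal V$ of $1$ in $F^\times$, which we take to be a subgroup in the $p$-adic case. Every unitary character $\chi$ of $F^\times$ equals $\psi(\omega\log\zeta)$ on $\mathcal V$ for some $\omega\in F$. Put $\ff(\chi)=1+|\omega|$, with $|\omega|$ minimal. Fix $w_0\in C_c^\infty(\mathcal V)$ with $w_0(1)=1$, and put
$$w_\omega(\zeta)=|\zeta|^{n/2+1/4}\,w_0(\zeta)\,\psi(\omega\log\zeta).$$

\subsection{The integral over the sphere}

\begin{prop}\label{sph}
Let $\phi$ be as in \S\ref{two}. As $|\omega|\to\infty$,
$$\int_S\phi(v)w_\omega(\zeta)dv=\eta(\det W)\,\gamma(\omega)\,|\omega|^{-n-1/2}\bigl(m_2(\sigma,\tau)+o(1)\bigr).$$
Here $\gamma(\omega)$ does not depend on $W,\sigma,\tau$, and its absolute value is a positive constant.
\end{prop}

\begin{pf}
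The map $v\mapsto d$ is submersive where $v_W\neq0$. Where $v_W=0$, we have $\Nm d=1$ and $\Nm(1+d)=2+\tr_{E/F}d$. So $z$ is the only critical point of $\zeta$. Write $d=\alpha+\iota s$ with $\alpha,s\in F$ and $\bar\iota=-\iota$. Near $z$,
$$\log\zeta=\tfrac12(v_W,v_W)-\tfrac14\iota^2s^2+\text{higher order terms}.$$
By our choice of measures, the Hessian determinant is the same for all $W$. The Weil index of $\psi(\frac\omega2(v_W,v_W))$ is $\eta(\det W)$ times a factor depending only on $n$ and $\omega$. So stationary phase gives the formula for $\phi\kappa_j$, for any fixed $j$.

It remains to show that the region where $v_W$ is large contributes $O(|\omega|^{-M})$ for every $M$. There $1+d$ stays in a compact subset of $E^\times$, so the region is empty unless $W$ is isotropic. Choose a basis $(y_i)$ of $W$ made of isotropic vectors. Use a partition of unity, homogeneous in $v_W$ at infinity. We may then assume that $|(y_i,v_W)|\asymp|v_W|$ for a fixed $i$, and that $1+d$ is close to a fixed $\epsilon\in E^\times$.

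For isotropic $y\in W$, let
$$\mathbf n(y)=\begin{pmatrix}1-\frac12yy^*&y\\-y^*&1\end{pmatrix}\in G .$$
The off-diagonal blocks of $g_v$ are $c=v_W^*$ and $b=-v_W(1+d)/(1+\bar d)$. A matrix computation shows that $g_v\mathbf n(y)$ has corner entry $d+c(y)$, bottom row $c'=c-(d+\frac12c(y))y^*$, and compression
\begin{equation}\label{coc}
h'=1-\tfrac12yy^*-\frac{by^*}{1+d}-\frac{yc'}{1+d+c(y)} .
\end{equation}

Take $y=t\epsilon y_i/c(y_i)$ with $t\in F$. Since $c'(y_i)=c(y_i)$, right translation by $\mathbf n(y)$ defines a measure-preserving flow $v\mapsto v_t$. It sends $d$ to $d+t\epsilon$, so $\log\zeta$ is uniformly non-stationary along it. It moves $v_W$ by $O(|t|)$, so the partition of unity is uniformly smooth along it. We have
$$\phi(v_t)=\bigl(\tau(g_v)\tau(\mathbf n(y))u,\ \tau(h')\tau(f)u\bigr).$$
Since $|y|\,|v_W|\ll|t|$, formula \eqref{coc} shows that $\mathbf n(y)$ and $h'$ are $1+O(|t|)$, with derivatives in $t$ bounded uniformly in $v$.

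If $F$ is $p$-adic, $\phi(v_t)$ is therefore constant on a fixed neighborhood of $t=0$, and the integral vanishes for large $\omega$. If $F=\mathbb R$, all derivatives of $\phi$ along the flow are $\ll\phi^\sharp$. We integrate by parts and use Lemma \ref{maj}.
\end{pf}

\subsection{The integral over characteristic polynomials}

For a tempered parameter $\varphi$ of dimension $N\geq1$ and a unitary character $\chi$ of $F^\times$, put
$$\mathcal Z(\varphi,\chi)=\int_{\mathfrak c_N}\Theta_\varphi(P)\,|P(1)|_E^{-N/2-1/4}\,\chi(\Nm P(1))\,dP .$$
It converges absolutely, by (F2) and the proof of Lemma \ref{fin}.

\begin{prop}\label{stab}
We have $\mathcal Z(\varphi,\chi)=O(\ff(\chi)^{-N/2})$. For two parameters $\varphi_1,\varphi_2$ of dimension $N$, we have $\mathcal Z(\varphi_1,\chi)-\mathcal Z(\varphi_2,\chi)=o(\ff(\chi)^{-N/2})$ as $\ff(\chi)\to\infty$.
\end{prop}

\begin{pf}
Write $\ff=\ff(\chi)$ and $\Phi=D^{1/2}\Theta_\varphi$. Then $\mathcal Z$ is a fixed linear combination of the integrals
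$$\int_T\Phi(t)\,|\zeta_0(t)|^{1/4}\chi(\zeta_0(t))\,dt,\qquad\zeta_0(t)=\prod_{i=1}^N\frac{4\lambda_i}{(1+\lambda_i)^2}.$$
Here $T$ runs over maximal tori of the quasi-split group, and the $\lambda_i$ are the eigenvalues of $t$. By (WHITT) and (F4), $\lim_{s\to0}\Phi(e^{s^2X})$ does not depend on $\varphi$. So it suffices to prove two bounds for each integral: it is $O(\ff^{-N/2})$, and it is $o(\ff^{-N/2})$ when $\Phi$ is replaced by a difference, for which that limit is $0$. For $Y\in\mathfrak t$ we have $\partial_Y\log\zeta_0=\tr\bigl(Y\frac{1-t}{1+t}\bigr)$.

\emph{The $p$-adic case.} Consider an open set stable under a measure-preserving flow that preserves $\Phi$ and along which $\log\zeta_0$ is uniformly non-stationary. Such a set contributes $0$ once $\ff$ is large. Using (F3), we construct such flows away from $t=1$.

(a) Suppose $t$ has a very large eigenvalue. Let $Y$ be $1$ on the $j$ eigenspaces of maximal absolute value, $-1$ on their duals, and $0$ elsewhere. Use $t\mapsto te^{xY}$. For small $x$, the element $e^{xY}$ acts trivially on the Jacquet module attached to $t$, uniformly in $t$. So $\Phi$ is preserved. The derivative of $\log\zeta_0$ is close to $-2j$. The complement of this region is compact.

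(b) Suppose $t_0$ has the eigenvalue $-1$, with multiplicity $j$. Near $t_0$, write $t=t_0e^X$ and multiply the corresponding block of $X$ by $e^x$. Homogeneity preserves $\Phi$. The derivative is again close to $-2j$.

(c) At any other $t_0\neq1$, $\Phi$ is invariant under small translations by the center of the centralizer of $t_0$. The Lie algebra of this center contains $\frac{1-t_0}{1+t_0}\neq0$, and the trace form is nondegenerate on it. So some such translation is non-stationary.

Near $1$, $\Phi(e^X)$ is a finite sum of locally bounded functions $\Phi_a(X)$, homogeneous of degrees $a\geq0$, and $\Phi_0$ is the limit above. Each $\Phi_a$ is a linear combination of dilates of $\Phi$. By the argument in (c), near any $X_0\neq0$ it is invariant under translation by small multiples of some $Y$ with $\tr(X_0Y)\neq0$. Cover a compact shell by finitely many such neighborhoods, and dilate.

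Since $\log\zeta_0(e^X)=-\frac14\tr X^2+O(|X|^4)$, the shell $|X|\asymp\epsilon$ contributes $0$ once $\ff\epsilon^2$ is large. On the remaining ball, $\Phi_a$ contributes $O(\ff^{-(N+a)/2})$.

\emph{The real case.} The torus is a product of circles and copies of $\mathbb C^\times$. Use coordinates $\lambda_i=e^{x_i}$, one for each factor. The walls in (F3) are $\lambda_i=\lambda_j$ for two circles, and $|\lambda_i|=1$ for a factor $\mathbb C^\times$. On each chamber $\Phi$ is an exponential polynomial, so by (F2) all its derivatives are $\ll\varsigma^C$. Near $1$ it is $O(|X|^a)$, with $a=0$ in general and $a=1$ for a difference.

Put $u_i=\tanh(x_i/2)$. Let $\mathcal Y$ be the vector field with components $\bar u_i/(1+|u_i|^2)$. It is smooth with bounded derivatives, it is tangent to the walls and to $\{\lambda_i=-1\}$, and it vanishes at $t=1$. The function $-\mathcal Y\log\zeta_0$ is a positive linear combination of the $|u_i|^2/(1+|u_i|^2)$. Hence it has bounded derivatives and is $\asymp\min(1,|X|^2)$, where $|X|$ is the distance to $1$.

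The ball $|X|\leq\ff^{-1/2}$ contributes $O(\ff^{-(N+a)/2})$. Remove it by a smooth cutoff and integrate by parts along $\mathcal Y$. There are no boundary terms, and each step gains a factor $(\ff\min(1,|X|^2))^{-1}$. After $N+1$ steps the rest is also $O(\ff^{-(N+a)/2})$.
\end{pf}

\section{Proof of Theorem \ref{T1}}\label{S6}

We first show that the sum of the multiplicities is constant, and then compute the constant.

\subsection{Separation of the parameters}

Define $\cM_2$ as $\cM$, with $m_2$ in place of $m$.

\begin{prop}\label{const}
There is a number $c_n$ such that $\cM(\varphi,\varphi')=c_n$ for every discrete $\varphi$ of dimension $n$ and every tempered $\varphi'$ of dimension $n+1$.
\end{prop}

\begin{pf}
For $n=0$ this is clear, with $c_0=1$. Let $n\geq1$. Apply Theorem \ref{T2} with $w=w_\omega$, multiply by $\varepsilon(W)\varepsilon(V)$, and sum over $W$ and over the two packets.

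Exactly one of $n$ and $n+1$ is even. So $\varepsilon(W)\varepsilon(V)=\pm\eta(\det W)$, with a sign depending only on $n$. By Proposition \ref{sph}, the right sides add up to
\begin{equation}\label{R}
\pm\gamma(\omega)|\omega|^{-n-1/2}\bigl(\cM_2(\varphi,\varphi')+o(1)\bigr).
\end{equation}
By (TRANS) and Lemma \ref{orb}, the left sides add up to
$$C_n\int_{\mathfrak c_{n+1}\times\mathfrak c_n}\Theta_{\varphi'}(P)\,\Theta_\varphi(Q)\;w_\omega\Bigl(\frac{\Nm P(1)}{\Nm Q(1)}\Bigr)\,|P(1)|_E^{-n-1}\,dP\,dQ .$$
Let $\chi_\omega$ be a unitary character equal to $\psi(\omega\log\zeta)$ on $\mathcal V$. Write $w_0(\zeta)=\int\hat w_0(\chi)\chi(\zeta)d\chi$. The last integral becomes
\begin{equation}\label{L}
C_n\int\hat w_0(\chi)\;\mathcal Z(\varphi',\chi\chi_\omega)\;\mathcal Z\bigl(\varphi,(\chi\chi_\omega)^{-1}\bigr)\,d\chi .
\end{equation}

The function $\hat w_0$ decays rapidly, and has compact support if $F$ is $p$-adic. By Proposition \ref{stab}, changing $\varphi$ and $\varphi'$ changes \eqref{L} by $o(|\omega|^{-n-1/2})$. Comparing with \eqref{R}, we see that $\cM_2(\varphi,\varphi')$ is a constant $c_n$.

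Finally, by (IND), $\varphi'$ lies in a family $\varphi'_\lambda$ whose packets come from finitely many families $\tau_\lambda$ as in Proposition \ref{disc}. By Proposition \ref{rec}, $\cM(\varphi,\varphi'_\lambda)$ does not depend on $\lambda$. By Proposition \ref{disc}, it equals $\cM_2(\varphi,\varphi'_\lambda)=c_n$ for some $\lambda$.
\end{pf}

\subsection{End of the proof}

By Proposition \ref{rec}, (IND) and Witt's theorem,
\begin{equation}\label{MR}
\cM(\varphi,\rho\rtimes\varphi_0)=\cM(\varphi_0,\varphi)\qquad\text{whenever }\dim(\rho\rtimes\varphi_0)=\dim\varphi+1 .
\end{equation}
Take $\varphi$ and $\varphi_0$ discrete, of dimensions $n$ and $n-1$, and let $\rho=\mathbf 1$ be the trivial character of $E^\times$. This gives $c_n=c_{n-1}$. Hence $c_n=1$ for all $n$.

Now let $\varphi,\varphi'$ be any tempered parameters with $N=\dim\varphi'=\dim\varphi+2r+1$. We argue by induction on $N$. Choose an irreducible tempered representation $\rho$ of $GL_r(E)$, and put $\varphi^+=\rho\rtimes\varphi$, of dimension $N-1$. Two applications of \eqref{MR} give
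$$\cM(\varphi,\varphi')=\cM\bigl(\varphi',(\mathbf 1\times\rho)\rtimes\varphi\bigr)=\cM(\varphi^+,\varphi').$$
If $\varphi'$ is discrete, which covers $N=1$, the middle term is $c_N=1$. Otherwise $\varphi'=\rho'\rtimes\varphi'_0$, and by \eqref{MR} the last term equals $\cM(\varphi'_0,\varphi^+)$. Since $\dim\varphi^+=N-1$, this is $1$ by induction. Theorem \ref{T1} follows. $\blacksquare$

\begin{thebibliography}{KMSW}\small
\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis, G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010).
\bibitem[A]{A} J. Arthur, \emph{A local trace formula}, Publ. Math. IH\'ES 73 (1991).
\bibitem[BV]{BV} D. Barbasch, D. Vogan, \emph{The local structure of characters}, J. Funct. Anal. 37 (1980).
\bibitem[BP1]{BP1} R. Beuzart-Plessis, \emph{La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes unitaires}, M\'em. SMF 149 (2016).
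\bibitem[BP2]{BP2} R. Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the Archimedean case}, Ast\'erisque 418 (2020).
\bibitem[Ca]{Ca} W. Casselman, \emph{Characters and Jacquet modules}, Math. Ann. 230 (1977).
\bibitem[Cl]{Cl} L. Clozel, \emph{Invariant harmonic analysis on the Schwartz space of a reductive $p$-adic group}, Progr. Math. 101 (1991).
\bibitem[GGP]{GGP} W. T. Gan, B. Gross, D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
\bibitem[GK]{GK} I. Gelfand, D. Kazhdan, \emph{Representations of the group $GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations (1975).
\bibitem[HC1]{HC1} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III}, Ann. of Math. 104 (1976).
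\bibitem[HC2]{HC2} Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, AMS (1999).
\bibitem[He]{He} H. He, \emph{On the Gan--Gross--Prasad conjecture for $U(p,q)$}, Invent. Math. 209 (2017).
\bibitem[JR]{JR} H. Jacquet, S. Rallis, \emph{On the Gross--Prasad conjecture for unitary groups}, Clay Math. Proc. 13 (2011).
\bibitem[JSZ]{JSZ} D. Jiang, B. Sun, C.-B. Zhu, \emph{Uniqueness of Bessel models: the archimedean case}, GAFA 20 (2010).
\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin, P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.
\bibitem[Ke]{Ke} A. Kemarsky, \emph{A note on the Kirillov model for representations of $GL_n(\mathbb C)$}, C. R. Math. 353 (2015).
\bibitem[KKSS]{KKSS} F. Knop, B. Kr\"otz, E. Sayag, H. Schlichtkrull, \emph{Simple compactifications and polar decomposition of homogeneous real spherical spaces}, Selecta Math. 21 (2015).
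\bibitem[KV]{KV} J. Kolk, V. S. Varadarajan, \emph{On the transverse symbol of vectorial distributions and some applications to harmonic analysis}, Indag. Math. 7 (1996).
\bibitem[Kos]{Kos} B. Kostant, \emph{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).
\bibitem[Mat]{Mat} H. Matumoto, \emph{$C^{-\infty}$-Whittaker vectors corresponding to a principal nilpotent orbit of a real reductive linear Lie group, and wave front sets}, Compositio Math. 82 (1992).
\bibitem[MW1]{MW1} C. M{\oe}glin, J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. 196 (1987).
\bibitem[MW2]{MW2} C. M{\oe}glin, J.-L. Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012).
\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. AMS 235 (2015).
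\bibitem[Ne]{Ne} Yu. Neretin, \emph{Hua-type integrals over unitary groups and over projective limits of unitary groups}, Duke Math. J. 114 (2002).
\bibitem[RS]{RS} S. Rallis, D. Soudry, \emph{Stability of the local gamma factor arising from the doubling method}, Math. Ann. 333 (2005).
\bibitem[Ro]{Ro} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math. 466 (1975).
\bibitem[SV]{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[Sha]{Sha} J. Shalika, \emph{The multiplicity one theorem for $GL_n$}, Ann. of Math. 100 (1974).
\bibitem[Sh]{Sh} D. Shelstad, \emph{Characters and inner forms of a quasi-split group over $\mathbb R$}, Compositio Math. 39 (1979).
\bibitem[Su]{Su} B. Sun, \emph{Bounding matrix coefficients for smooth vectors of tempered representations}, Proc. AMS 137 (2009).
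\bibitem[SZ]{SZ} B. Sun, C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012).
\bibitem[Va]{Va} V. S. Varadarajan, \emph{Harmonic analysis on real reductive groups}, Lecture Notes in Math. 576 (1977).
\bibitem[Vo]{Vo} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).
\bibitem[W1]{W1} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compositio Math. 146 (2010).
\bibitem[W2]{W2} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003).
\bibitem[X1]{X1} H. Xue, \emph{Bessel models for real unitary groups: the tempered case}, Duke Math. J. 172 (2023).
\bibitem[X2]{X2} H. Xue, \emph{Bessel models for unitary groups and Schwartz homology}, Amer. J. Math., online preprint.
\end{thebibliography}
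\end{document}
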